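\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Deformations of tangent bundles]{Deformations of tangent bundles of surfaces and threefolds: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peternell's classification of the compact K\"ahler surfaces whose tangent bundle has no genuine first order deformation. We also reprove his criteria for rationally connected threefolds, projective bundles and blow-ups. For Calabi--Yau threefolds we recover only part of his statement, and we exhibit a gap in the original argument for the rest.
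\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Interest in the group $H^1(X,T_X\otimes\Omega^1_X)$ began in string theory, with $X$ a Calabi--Yau threefold; see Huybrechts \cite{Huy95}. Peternell \cite{Pet20} asked for which compact manifolds this group is larger than its scalar part $H^1(X,\sO_X)$.

\begin{notation}
Manifolds are connected, and $\sEnd_0$ denotes traceless endomorphisms. As in \cite{Pet20}, we say that $T_X$ has a \emph{genuine first order deformation} if
$$H^1(X,\sEnd_0(T_X))\neq 0.$$
A surface is \emph{irrational ruled} if it is obtained from a $\PP_1$-bundle over a curve of positive genus by finitely many blow-ups, possibly none. Numbered references to \cite{Pet20} are to the arXiv version.
\end{notation}

Our main purpose is a short proof of the classification in dimension two, \cite[Theorem 1.4]{Pet20}. The case of general type is due to Cheung, Wong and Yau \cite{CWY03}.

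\begin{theorem}\label{A}
The tangent bundle of a compact K\"ahler surface $X$ has no genuine first order deformation if and only if $X\simeq\PP_2$ or $X$ is a ball quotient with $H^0(X,S^2\Omega^1_X)=0$.
\end{theorem}

Peternell's proof first compares the cohomology of $\sEnd(T_X)$ before and after a blow-up, in order to reduce to minimal surfaces. It then treats properly elliptic surfaces, tori, hyperelliptic surfaces and ruled surfaces in turn, the last by an estimate for $h^0(X,\sEnd(T_X))$. We keep his two classical inputs, Riemann--Roch and the Miyaoka--Yau theorem, but need none of these steps. The new observation is that for an irrational ruled surface $f\colon X\to B$, minimal or not, endomorphisms act on the line bundle $f_*\Omega^1_X$, and this action maps $H^1(B,f_*\sEnd_0(T_X))$ onto $H^1(B,\sO_B)$. All other surfaces are handled together.

The same action settles projective bundles in dimension three. We obtain the first five cases of \cite[Theorem 1.5]{Pet20} in full.

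\begin{theorem}\label{B}
The tangent bundle of a compact complex threefold $X$ has a genuine first order deformation in each of the following cases.
\begin{enumerate}
\item $X$ is Fano and $X\not\simeq\PP_3$.
\item $X$ is rationally connected and $c_1^3(X)\le 63$.
\item $X$ is the blow-up of a smooth threefold $Y$ with $h^0(Y,\sEnd(T_Y))=1$ in a point, or in a smooth curve $C$ with $-K_Y\cdot C\ge2$.
\item $X$ is a $\PP_2$-bundle over a smooth curve.
\item $X=\PP(\sF)$, where $\sF$ is a semistable bundle of rank two on a K\"ahler surface $S$ with $H^1(S,\sO_S)=0$.
\end{enumerate}
\end{theorem}

For (1) and (2) we repeat Peternell's short argument. The proofs of (3)--(5) are simpler than his. Moreover, the proof of (5) in \cite[Section 4]{Pet20} assumes that $T_S$ is simple, and ours does not.

The sixth and last case of \cite[Theorem 1.5]{Pet20} concerns birational contractions of simply connected Calabi--Yau threefolds. Here we prove only the following.

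\begin{theorem}\label{C}
Let $X$ be a simply connected projective threefold with $K_X\simeq\sO_X$. Let $\varphi\colon X\to Y$ be a birational morphism to a normal projective variety, with $\rho(X/Y)=1$, which contracts an irreducible divisor $E$. If $H^0(E,T_E)\ne0$, then $T_X$ has a genuine first order deformation.
\end{theorem}

This is the three-dimensional case of \cite[Theorem 5.8]{Pet20}, with its stability hypothesis removed. \emph{We do not prove the remaining assertions of the sixth case}, which concern small contractions and divisors without vector fields. In \cite{Pet20} they rest on a local inequality which is false, as we show in Remark \ref{gap}.

Peternell also proposed a classification in all dimensions, \cite[Question 1.6]{Pet20}. Wan \cite{Wan26} has disproved it using a Calabi--Yau threefold of Picard number one which is not simply connected. A logarithmic analogue of Theorem \ref{A} is due to Huh and Jeong \cite{HJ26}.

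\section{Some general results}

For a holomorphic map $f\colon X\to B$, the Leray spectral sequence gives an injection
\begin{equation}\label{leray}
H^1(B,f_*\sEnd_0(T_X))\hookrightarrow H^1(X,\sEnd_0(T_X)).
\end{equation}

\begin{proposition}\label{bundle}
Let $f\colon X\to B$ be a surjective holomorphic map of compact complex manifolds, and let $r\ge1$.
\begin{enumerate}
\item If $f$ is a $\PP_r$-bundle, there is an exact sequence
$$0\to f_*T_{X/B}\otimes\Omega^1_B\to f_*\sEnd_0(T_X)\to\sEnd(T_B)\to0.$$
\item If $B$ is a curve of positive genus and $f$ is a $\PP_r$-bundle outside finitely many points of $B$, then $T_X$ has a genuine first order deformation.
\end{enumerate}
\end{proposition}

\begin{proof}
The transposed action of endomorphisms on $1$-forms defines an $\sO_B$-linear map
$$\lambda\colon f_*\sEnd_0(T_X)\to\sEnd(f_*\Omega^1_X).$$
Suppose that $f^{-1}(U)=U\times\PP_r$. Since $\PP_r$ has no $1$-forms and $T_{\PP_r}$ is simple, we have $f_*\Omega^1_X|_U=\Omega^1_U$, and the traceless endomorphisms of $T_U\oplus T_{\PP_r}$ are the matrices
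$$\begin{pmatrix}a&0\\ b&-\frac1r\operatorname{tr}(a)\operatorname{id}\end{pmatrix},
\qquad a\in\sEnd(T_U),\quad b\in f_*T_{X/B}\otimes\Omega^1_U.$$
The map $\lambda$ sends such a matrix to the transpose of $a$. This proves (1).

In (2), the coherent sheaf $f_*\Omega^1_X$ is torsion free of rank one on a smooth curve, so it is a line bundle. Thus $\lambda$ maps $f_*\sEnd_0(T_X)$ to $\sO_B$, and its cokernel has finite support. As $H^1$ is right exact on a curve, $H^1(B,f_*\sEnd_0(T_X))$ surjects onto $H^1(B,\sO_B)\neq0$. Now apply \eqref{leray}.
\end{proof}

The next lemma is needed only for Theorem \ref{B}(3) and Theorem \ref{C}. It is a variant of the residue criterion \cite[Proposition 2.2]{Pet20}, with arbitrary simple poles in place of logarithmic ones.

\begin{lemma}\label{pole}
Let $E$ be an irreducible divisor in a compact complex manifold $X$ with $H^0(X,\sEnd_0(T_X)(E))=0$. If there is a non-zero traceless homomorphism $T_X|_E\to T_X(E)|_E$, then $T_X$ has a genuine first order deformation.
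\end{lemma}

\begin{proof}
Take cohomology of
$$0\to\sEnd_0(T_X)\to\sEnd_0(T_X)(E)\to\sEnd_0(T_X)(E)|_E\to0.\qedhere$$
\end{proof}

\section{Surfaces}

We use the following classical theorem.

\begin{theorem}[Enriques--Kodaira, Miyaoka, Yau]\label{MY}
Let $X$ be a compact K\"ahler surface which is not irrational ruled. Then $c_1^2(X)\le 3c_2(X)$. If $c_1^2(X)=3c_2(X)>0$, then $X$ is $\PP_2$ or a ball quotient.
\end{theorem}

For surfaces of general type see \cite{Miy77,Miy84,Yau77}. Any other surface in the statement either satisfies $c_1^2\le0\le c_2$ or is rational. In the rational case $c_1^2+c_2=12$ and $c_2\ge3$, with equality only for $\PP_2$; see \cite[Chapter VI]{BHPV04}.

\begin{proof}[Proof of Theorem \ref{A}]
The bundle $\sEnd_0(T_X)\simeq S^2\Omega^1_X\otimes K_X^{-1}$ is self-dual of rank three, with second Chern class $4c_2-c_1^2$. Riemann--Roch, Noether's formula and Serre duality therefore give, as in \cite[Proposition 3.1]{Pet20},
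\begin{equation}\label{RR}
h^1(\sEnd_0(T_X))=\tfrac54(3c_2-c_1^2)+h^0(\sEnd_0(T_X))+h^0(S^2\Omega^1_X).
\end{equation}

Suppose that the left side vanishes. By Proposition \ref{bundle}(2), $X$ is not irrational ruled. By Theorem \ref{MY}, all three terms on the right are non-negative, so $c_1^2=3c_2$ and $H^0(X,S^2\Omega^1_X)=0$. The square of a non-zero holomorphic $1$-form would be a non-zero section of $S^2\Omega^1_X$. Hence $b_1(X)=0$ and $c_2=2+b_2(X)>0$. By Theorem \ref{MY} again, $X$ is $\PP_2$ or a ball quotient.

Conversely, $\PP_2$ and ball quotients carry K\"ahler metrics of constant non-zero holomorphic sectional curvature. Thus $c_1^2=3c_2$, the metric is Einstein, and its holonomy group is $U(2)$. By Bochner's principle \cite[III.1.9]{Kob87}, holomorphic endomorphisms of $T_X$ are parallel, hence scalar. So \eqref{RR} becomes $h^1(\sEnd_0(T_X))=h^0(S^2\Omega^1_X)$, and this number is zero for $\PP_2$.
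\end{proof}

\section{Threefolds}

In this section we prove Theorem \ref{B}.

\subsection{Rationally connected and Fano threefolds}
We follow \cite[Section 4.1]{Pet20}. On a rationally connected threefold, no positive tensor power of $\Omega^1_X$ has a non-zero section \cite[IV.3.8]{Kol96}. So $\chi(\sO_X)=1$, that is, $c_1c_2=24$. Also $H^3(X,\sEnd_0(T_X))=0$, because its Serre dual is contained in $H^0(X,\Omega^1_X\otimes\Omega^2_X)$. Riemann--Roch gives
$$h^1(\sEnd_0(T_X))\ \ge\ -\chi(\sEnd_0(T_X))=-8\chi(\sO_X)-c_1^3+3c_1c_2=64-c_1^3,$$
which proves (2).

Fano threefolds are rationally connected \cite[V.2.13]{Kol96}. By the classification of Iskovskikh and Mori--Mukai, those other than $\PP_3$ satisfy $c_1^3\le62$ \cite[Chapter 12]{IP99}. So (1) follows from (2).

\subsection{$\PP_2$-bundles}
Let $f\colon X\to B$ be a $\PP_2$-bundle over a curve. If $B$ has positive genus, Proposition \ref{bundle}(2) applies. If $B=\PP_1$, write $X=\PP(\sF)$. Then $f_*T_{X/B}\simeq\sEnd_0(\sF)$ has rank $8$ and degree $0$. Proposition \ref{bundle}(1) gives
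$$\chi(B,f_*\sEnd_0(T_X))=-8+1<0,$$
and \eqref{leray} proves (4).

\subsection{$\PP_1$-bundles}
Let $f\colon X=\PP(\sF)\to S$ be as in (5), and put $\Delta=4c_2(\sF)-c_1^2(\sF)$. Bogomolov's inequality for a bundle which is semistable with respect to a K\"ahler class says that $\Delta\ge0$. (For stable $\sF$ see \cite{UY86} and \cite[IV.4.7]{Kob87}; the strictly semistable case follows from the Hodge index theorem.)

Write $c_i=c_i(S)$. Since $b_1(S)=0$, we have $c_2>0$, and $c_1^2\le3c_2$ by Theorem \ref{MY}. Proposition \ref{bundle}(1) and Riemann--Roch on $S$ give
\begin{align*}
\chi(S,f_*\sEnd_0(T_X))&=\chi(\sEnd_0(\sF)\otimes\Omega^1_S)+\chi(\sEnd(T_S))\\
&=\Bigl(\frac{c_1^2-5c_2}{2}-2\Delta\Bigr)+\frac{4c_1^2-11c_2}{3}
\ \le\ -2\Delta-\frac23c_2\ <\ 0.
\end{align*}
On a surface, a sheaf with negative Euler characteristic has non-zero $H^1$. So \eqref{leray} proves (5).

\subsection{Blow-ups}
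Let $\pi\colon X\to Y$ be as in (3). Denote the centre by $C$, also when it is a point. Let $E$ be the exceptional divisor and $p\colon T_Y|_C\to N$ the projection to the normal bundle. We check the hypotheses of Lemma \ref{pole}.

A section of $\sEnd_0(T_X)(E)$ restricts to a traceless endomorphism on $X\setminus E=Y\setminus C$. This extends to $Y$ by Hartogs' theorem, so it is zero.

A point of $E$ is a line $\ell\subset N_y$ with $y\in C$. There the fibre of $\sO_X(E)$ is $\ell$, the fibre of $T_{E/C}$ is $\operatorname{Hom}(\ell,N_y/\ell)$, and the image of $d\pi$ is $p^{-1}(\ell)$. Any $\psi\in\operatorname{Hom}(T_Y|_C,N)$ thus defines a homomorphism $T_X|_E\to T_X(E)|_E$, given on fibres by
$$T_X\xrightarrow{\ d\pi\ }p^{-1}(\ell)\xrightarrow{\ \psi\ }N_y\longrightarrow N_y/\ell=T_{E/C}\otimes\ell\ \subset\ T_X(E).$$
It is nilpotent, hence traceless, because $d\pi$ kills $T_{E/C}$. It vanishes only if $\psi(p^{-1}(\ell))\subset\ell$ for every $\ell$, which means that $\psi$ is a multiple of $p$.

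It remains to see that $h^0(C,N\otimes\Omega^1_Y|_C)\ge2$. For a point this number is $9$. For a curve of genus $g$ we have $\deg N=-K_Y\cdot C+2g-2$. As in \cite[Theorem 4.18]{Pet20}, Riemann--Roch then gives
$$\chi(C,N\otimes\Omega^1_Y|_C)=3\deg N+2K_Y\cdot C+6(1-g)=-K_Y\cdot C\ge2.$$
This proves (3) and completes the proof of Theorem \ref{B}.\qed

\section{Calabi--Yau threefolds: birational morphisms}

Let $\varphi\colon X\to Y$ and $E$ be as in Theorem \ref{C}. We use the following facts about primitive contractions; see \cite{Wil97} and \cite[Section 5]{Gro97}. The variety $Y$ has canonical singularities, and $N^1(X)_{\mathbb Q}=\varphi^*N^1(Y)_{\mathbb Q}\oplus\mathbb Q E$. If $\varphi(E)$ is a point, then $1\le E^3\le9$. If $\varphi(E)$ is a curve, then $E$ has degree $-2$ on a general fibre over it. In either case,
\begin{equation}\label{div}
\text{if $E$ is divisible by $m\ge1$ in $\operatorname{Pic}(X)$, then $m\le2$.}
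\end{equation}
We also use the extension theorem \cite[Theorem 1.4]{GKKP11}: a regular $1$-form on the smooth locus of a klt variety extends to every resolution.

The following lemma replaces the singular Beauville--Bogomolov decomposition and the orbifold Euler numbers used in \cite{Pet20}. Its last step is a classical argument on cyclic covers, going back to Zariski \cite{Zar29}.

\begin{lemma}\label{simple}
$H^0(X,\sEnd_0(T_X)(E))=0$.
\end{lemma}

\begin{proof}
Let $u$ be a non-zero section and put $U=X\setminus E=Y\setminus\varphi(E)$. Regular functions on $U$ are constant, so $u|_U$ has a constant eigenvalue $t$. Either $u-t$ or its adjugate has generic rank one. Hence there are a line bundle $L$ on $X$ and non-zero maps $T_U\to L|_U\to T_U$.

For large $k$ these give inclusions $L(-kE)\subset T_X$ and $L^{-1}(-kE)\subset\Omega^1_X$. By Yau's theorem, $T_X$ and $\Omega^1_X$ are semistable of slope zero for every K\"ahler class \cite{Yau77}, \cite[V.8.3]{Kob87}. Passing to the limit, we get $L\cdot(\varphi^*A)^2=0$ for every ample $A$ on $Y$.

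Write $L\equiv\varphi^*L'+bE$ with $b\in\mathbb Q$. The quadratic form $A\mapsto L'\cdot A^2$ vanishes on the ample cone, hence identically. So also $L'^2\cdot A=0$, and $L'\equiv0$ by the Hodge index theorem. As $X$ is simply connected, numerical and linear equivalence agree on $X$. The denominator of $b$ therefore divides $E$ in $\operatorname{Pic}(X)$, and \eqref{div} shows that $L^{\otimes2}|_U$ is trivial.

If $L|_U$ is trivial, the map $T_U\to L|_U$ is a non-zero $1$-form. It extends to $X$, contradicting $b_1(X)=0$.

Otherwise $L|_U$ defines a connected \'etale double cover $\widetilde U\to U$ carrying a non-zero anti-invariant $1$-form. The normalization of $Y$ in $\widetilde U$ is \'etale over $Y$ in codimension one, hence klt. So the form extends to a projective resolution, and it defines a non-zero anti-invariant class in $H^1(\widetilde U,\mathbb C)$. Consequently there is an anti-invariant surjection $\chi\colon\pi_1(\widetilde U)\to\mathbb Z$. Then $\pi_1(U)/\ker\chi$ is the infinite dihedral group, whose abelianization is $(\mathbb Z/2)^2$. But $H_1(U,\mathbb Z)$ is cyclic, generated by a loop around $E$, since $X$ is simply connected and $E$ is irreducible. This is a contradiction.
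\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The sheaf $T_E$ is the kernel of the natural map $\sigma\colon T_X|_E\to\sO_E(E)$. For $0\ne w\in H^0(E,T_E)$, the homomorphism $w\otimes\sigma\colon T_X|_E\to T_X(E)|_E$ is non-zero, and its trace is $\sigma(w)=0$. Apply Lemmas \ref{pole} and \ref{simple}.
\end{proof}

\begin{remark}
Theorem \ref{C} applies when $E$ is a smooth del Pezzo surface of degree at least $6$ or, by semicontinuity of $\dim\operatorname{Aut}$, a Gorenstein del Pezzo degeneration of one. It also applies to cones over elliptic curves and to $\PP_1$-bundles over curves of genus at most one.
\end{remark}

\begin{remark}\label{gap}
The other cases of \cite[Theorem 1.5(6)]{Pet20} are reduced there to Proposition 5.10, on the contraction $\varphi$ of a smooth rational curve $C$. The proof of that proposition depends on the claim
$$h^0\bigl(Y,R^1\varphi_*\sEnd(T_X)\bigr)\ge5.$$
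This claim fails when $N_C=\sO(-1)^{\oplus2}$.

Indeed, a neighbourhood of $C$ is then isomorphic to a neighbourhood of the zero section in the total space $V$ of $N_C$ \cite[Theorem 3.2]{Lau81}. So the left side equals $h^1(V,\sEnd(T_V))$, computed algebraically. The toric variety $V$ has four homogeneous coordinates, of degrees $1,1,-1,-1$, and an Euler sequence
$$0\to\sO_V\to W\to T_V\to0,\qquad W=\sO_V(1)^{\oplus2}\oplus\sO_V(-1)^{\oplus2}.$$
From $H^1(V,\sO_V(k))=\bigoplus_{j\ge0}H^1(\PP_1,\sO(k+j))^{\oplus(j+1)}$ we get $h^1(W^*\otimes W)=4$. The sequence
$$0\to\Omega^1_V\otimes W\to W^*\otimes W\to W\to0$$
is exact on global sections, since every monomial of degree $\pm1$ is divisible by a coordinate. Hence $h^1(\Omega^1_V\otimes W)\le4$. Finally, $\sEnd(T_V)$ is a quotient of $\Omega^1_V\otimes W$, and $H^2$ of every coherent sheaf vanishes because $V$ is covered by two affine open sets. Therefore $h^1(V,\sEnd(T_V))\le4$.

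This invalidates the proof of those cases. We do not know whether the statements themselves are true.
\end{remark}

\end{document}
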